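\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\textnormal{j}}

\title[Min-max sub-Riemannian geodesics]{Min-max geodesics on sub-Riemannian manifolds with abnormal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed sub-Riemannian manifold $(M,\Delta,g)$, we prove that a closed geodesic exists whenever $\Delta$ is medium-fat (in particular, of step two) and whenever $\Delta$ has rank two and step at most three. For an arbitrary $\Delta$, we show that two points which are not joined by a Goh curve are joined by infinitely many normal geodesics. These geodesics are limits of min-max critical points of a penalized energy. A bound on the Morse index, combined with a blow-up analysis, controls the possible divergence of their covectors.
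\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A sub-Riemannian manifold is a triple $(M,\Delta,g)$, where $M$ is a smooth connected manifold of dimension $n\geq 2$, $\Delta\subset TM$ is a smooth bracket-generating distribution of rank $k$, and $g$ is a smooth scalar product on $\Delta$. In this paper $M$ is always \emph{closed}. Curves tangent to $\Delta$ are called horizontal. A \emph{geodesic} is a horizontal curve with constant non-zero speed whose short arcs minimize the length. The main source of geodesics is the Hamiltonian system
\begin{equation}\label{main}
\dot p=\vec H(p),\qquad H(p)=\frac12\,\big\vert\, p|_\Delta\,\big\vert_g^2,\qquad p\in T^*M.
\end{equation}
Its solutions are the \emph{normal extremals}, and those with $H>0$ project onto the \emph{normal geodesics}. As Montgomery discovered \cite{Mon}, further geodesics may be found among the \emph{abnormal curves}, that is, the critical points of the endpoint map.

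We are interested in the sub-Riemannian versions of two classical theorems. On a closed Riemannian manifold there is a closed geodesic (Lyusternik and Fet \cite{LF}), and any two points are joined by infinitely many geodesics (Serre \cite{Ser}). The topological part of the proofs survives, because spaces of horizontal paths have the same homotopy type as the usual ones \cite{BL,Ge,LM}. The analytical part does not. These spaces are singular at the abnormal curves, and the energy levels of \eqref{main} are not compact.

To our knowledge, the best results so far are the following. Lerario and Mondino \cite{LM} found a closed geodesic by minimization when $\pi_1(M)\neq 0$; in the simply connected case they proved the Lyusternik--Fet theorem for \emph{contact} distributions, whose abnormal curves are constant. Boarotto and Lerario \cite{BL} proved Serre's theorem for contact distributions, and for pairs of points not joined by any abnormal curve. Agrachev, Boarotto and Lerario \cite{ABL} developed a min-max theory with fixed endpoints for \emph{generic} structures of rank at least three. The existence of a closed geodesic on a simply connected manifold with non-constant abnormal curves has remained open, even in step two.

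Let $\Delta^2_x$ be the span of the values at $x$ of the sections of $\Delta$ and of their brackets $[X,Y]$, and let $\Delta^3_x$ be obtained by adding the brackets $[X,[Y,Z]]$. Following \cite{AS99}, $\Delta$ is \emph{medium-fat} if
\begin{equation}\label{mf}
T_xM=\Delta^2_x+\operatorname{span}\big\{[X,[Y,Z]](x)\,:\,Y,Z \text{ sections of }\Delta\big\}
\end{equation}
for every $x\in M$ and every section $X$ of $\Delta$ with $X(x)\neq0$. This is the case, in particular, if $\Delta^2=TM$. Here is our first result.

\begin{theorem}\label{thclosed}
Assume that one of the following conditions holds:
\begin{itemize}
\item[(A)] $\Delta$ is medium-fat;
\item[(B)] $\Delta$ has rank two and $\Delta^3=TM$.
\end{itemize}
Then, for every metric $g$ on $\Delta$, there exists a smooth closed geodesic. In case \textnormal{(A)}, it is the projection of a periodic solution of \eqref{main} with $H>0$.
\end{theorem}

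Case (A) covers all distributions of step two, of any rank and corank. Case (B) covers the Martinet distributions on $\mathbb S^3$ and all distributions with growth vector $(2,3,5)$, such as the one on $\mathbb S^2\times\mathbb S^3$ coming from two rolling spheres. In case (B) there may be minimizers which are not normal.

The second result needs no global assumption on $\Delta$. A \emph{Goh curve} is an abnormal curve, possibly constant, having an abnormal lift which annihilates $\Delta^2$ (see Subsection \ref{frames}).

\begin{theorem}\label{thserre}
Let $x_0,x_1\in M$. If no Goh curve joins $x_0$ to $x_1$, or if $\Delta$ is medium-fat, then $x_0$ and $x_1$ are joined by normal geodesics of arbitrarily large length.
\end{theorem}

For instance, the conclusion holds for every $x_1$ as soon as $\Delta^2_{x_0}=T_{x_0}M$ at the single point $x_0$. It also holds for all $x_0\neq x_1$ when there are no non-constant Goh curves, which is the generic situation for $k\geq3$ by \cite{CJT}. As in the Riemannian case, the geodesics are not claimed to have distinct images. We point out that the Lyusternik--Fet problem for a completely arbitrary $\Delta$ is \emph{not} solved here; see Remark \ref{remgen}.

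The strategy is borrowed from Celestial Mechanics. Boscaggin, Dambrosio and Terracini \cite{BDT}, building on work of Tanaka \cite{Tan}, construct trajectories of the spatial $N$-centre problem as limits of min-max solutions of penalized problems. The dimension of the min-max family bounds the Morse index, whereas a degenerating sequence blows up to a solution of a homogeneous problem whose index is too large. In our setting, abnormal curves play the role of collisions. The homogeneous problem turns out to be the motion of a charge in a magnetic field depending affinely on the position. In case (A), the solutions arising in the blow-up have infinite index. Case (B) is borderline: solutions of finite index exist, but they force the approximating curves to converge to a smooth abnormal geodesic.

Several other ingredients have a history. The integration by parts in Lemma \ref{lemgoh} goes back to Goh \cite{Goh}. That an abnormal extremal of finite index annihilates $\Delta^2$ is due to Agrachev and Sarychev \cite{AS96}, and a related compactness property of \emph{minimizing} covectors is in \cite{AL}. Taking a trace of the second variation, as we do in the Appendix, is the argument of Myers and Hopf, used for magnetic systems in \cite{BT}. The link between rank two and the pendulum is well known from the Martinet case \cite{ABCK}.

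The plan of the paper is as follows. In Section \ref{sez2} we compute the second variation along a normal extremal. Section \ref{sez3} describes the limits of extremals satisfying the boundary conditions approximately, and in Section \ref{sez4} such extremals are constructed, with bounds on level and index. The blow-up analysis and the proofs of the theorems are in Section \ref{sez5}. The limit problem is studied in the Appendix.

\subsection{Notation}

We fix an embedding $M\subset\R^N$ and write $\cdot$ and $\vert\ \vert$ for the Euclidean product and norm. They identify $T_x^*M$ with $T_xM\subset\R^N$, and $\pi_x$ is the orthogonal projection onto this space. In coordinates, $[X,Y]=DY\,X-DX\,Y$. For a vector field $Y$ we set $h_Y(\lambda)=\lambda\cdot Y$, and $\vec h_Y$ is the corresponding Hamiltonian vector field on $T^*M$. The Morse index $\ind(Q)$ of a quadratic form $Q$ is the supremum of the dimensions of the subspaces on which $Q$ is negative definite. For basic facts on sub-Riemannian geometry we refer to \cite{ABB}.

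\subsection{Frames and abnormal curves}\label{frames}

Multiplying local orthonormal frames by cut-off functions whose squares add up to one, we find global sections $Y_1,\ldots,Y_r$ of $\Delta$ such that $2H=\sum_\alpha h_{Y_\alpha}^2$. Given a control $v\in L^2([0,1];\R^r)$, consider the equations
\begin{equation}\label{control}
\dot\gamma=\sum_\alpha v_\alpha Y_\alpha(\gamma),\qquad \dot\lambda=\sum_\alpha v_\alpha\vec h_{Y_\alpha}(\lambda).
\end{equation}
The second one projects onto the first and is linear along the fibres. Normal extremals are its solutions with $v_\alpha=h_{Y_\alpha}(\lambda)$. A nowhere vanishing solution $\lambda$ which annihilates $\Delta$ at all times is an \emph{abnormal lift} of $\gamma$.

By a \emph{framed chart} we mean a coordinate domain with a $g$-orthonormal frame $X_1,\ldots,X_k$ of $\Delta$, such that coordinates and frame extend to a neighbourhood of its closure. In a framed chart we write
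$$
h_i=h_{X_i},\qquad h_{ij}=h_{[X_i,X_j]},\qquad h_{ijl}=h_{[X_i,[X_j,X_l]]}.
$$

\section{Some general properties of normal extremals}\label{sez2}

Let $p:[0,1]\to T^*M$ be a normal extremal with projection $\gamma$ and speed $\ell=\sqrt{2H(p)}$. The letter $C$ denotes constants depending only on the structure, on the framed chart in use and on an upper bound for $\ell$. Since the control in \eqref{control} has norm $\ell$, we have
\begin{equation}\label{basic}
p\cdot\dot\gamma=\ell^2,\qquad \vert\dot\gamma\vert\leq C\ell,\qquad \vert\dot p\vert\leq C\ell\,\vert p\vert .
\end{equation}
Hence $p$ extends to all times and, by Gronwall's lemma,
\begin{equation}\label{gron}
C^{-1}\vert p(1)\vert\leq\vert p(t)\vert\leq C\vert p(1)\vert,\qquad \vert p(t)-p(1)\vert\leq C\ell\,\vert p(1)\vert
\end{equation}
for $t\in[-1,2]$. In a framed chart we set
$$
u_i=h_i(p),\qquad B_{ij}=h_{ij}(p),\qquad Z=\sum_i u_i(t)X_i .
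$$
Then $\vert u\vert=\ell$ and, in coordinates, $\dot\gamma=Z$ and $\dot p=-p\,DZ$. It follows that $\frac{d}{dt}h_Y(p)=p\cdot[Z,Y]$ for every vector field $Y$. In particular,
\begin{equation}\label{equb}
\dot u_i=\sum_j B_{ji}u_j,\qquad \dot B_{ij}=\sum_l h_{lij}(p)\,u_l .
\end{equation}

Let $J=[t_0,t_1]\subset[0,1]$ be such that $\gamma(J)$ lies in a framed chart. For $w\in\mathcal C_c^\infty((t_0,t_1);\R^k)$, let $\xi$ be the solution of
\begin{equation}\label{eqxi}
\dot\xi=DZ\,\xi+\sum_i\dot w_iX_i,\qquad \xi(t_0)=0,
\end{equation}
all fields being evaluated along $\gamma$. We define the quadratic form
\begin{equation}\label{defq}
Q_J(w)=\int_J\Big(\vert\dot w\vert^2-2\sum_i\dot w_i\,p\cdot DX_i\,\xi-p\cdot D^2Z(\xi,\xi)\Big)\,dt .
\end{equation}
It will appear in Subsection \ref{secindex} as the second variation for the perturbation $\dot w$ of the control.

\begin{lemma}\label{lemgoh}
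It holds that
$$
Q_J(w)=\int_J\Big(\vert\dot w\vert^2+\dot w\cdot Bw-\sum_{i,j,l}h_{ijl}(p)\,w_iw_ju_l\Big)\,dt+R_J(w),
$$
where
$$
\vert R_J(w)\vert\leq C\,\vert J\vert\,\ell\,\vert p(1)\vert\int_J\vert w\vert^2\,dt .
$$
\end{lemma}

\begin{proof}
Let $W=\sum_i w_i(t)X_i$; derivatives and brackets of $W$ and $Z$ are taken at frozen time. Writing $\xi=W+\eta$, equation \eqref{eqxi} becomes
$$
\dot\eta=DZ\,\eta+[W,Z],\qquad\eta(t_0)=0,
$$
so that $\vert\eta\vert\leq C\vert J\vert^{1/2}\Vert w\Vert_{L^2}$. Therefore any integrand bounded by $C\ell\vert p\vert\,\vert\eta\vert(\vert w\vert+\vert\eta\vert)$ can be absorbed in $R_J$. We write $\simeq$ for equality up to such terms.

Set $S_{ij}=p\cdot DX_i\,X_j$, so that $B_{ij}=S_{ji}-S_{ij}$. We split $S$ into its skew and symmetric parts and integrate the latter by parts:
$$
-2\int_J\sum_{i,j}\dot w_iw_jS_{ij}
=\int_J\Big(\dot w\cdot Bw+\sum_{i,j}w_iw_j\dot S_{ij}\Big)
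=\int_J\big(\dot w\cdot Bw+p\cdot[Z,DW\,W]\big).
$$
Another integration by parts, together with the equation for $\eta$, gives
$$
-2\int_J\sum_i\dot w_i\,p\cdot DX_i\,\eta\simeq 2\int_Jp\cdot DW\,[W,Z].
$$
Moreover, $\int_Jp\cdot D^2Z(\xi,\xi)\simeq\int_Jp\cdot D^2Z(W,W)$. We conclude by the identity
$$
[Z,DW\,W]+2DW\,[W,Z]-D^2Z(W,W)=-[W,[W,Z]],
$$
both sides of which are equal to
$$
D^2W(W,Z)-D^2Z(W,W)-DW\,DW\,Z-DZ\,DW\,W+2DW\,DZ\,W. \qedhere
$$
\end{proof}

\section{The approximation argument}\label{sez3}

We treat two problems at the same time. In the \emph{periodic case}, the target of a path $\gamma$ is $y=\gamma(0)$. In the \emph{fixed-endpoints case}, paths start at $x_0$ and the target is $y=x_1$. Given $\beta>0$, we say that a normal extremal $p$ is a \emph{$\beta$-solution} if
\begin{equation}\label{bc}
p(1)=\pi_{\gamma(1)}P,\qquad\text{where }\ P=\frac{y-\gamma(1)}{\beta}\in\R^N,
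\end{equation}
and, in addition, $p(0)=\pi_{\gamma(0)}P$ in the periodic case, $\gamma(0)=x_0$ in the fixed-endpoints case.

\begin{proposition}\label{approx}
Let $\beta_\nu\to0^+$, and let $p_\nu$ be $\beta_\nu$-solutions such that
\begin{equation}\label{level}
0<c_*\leq\frac12\,\ell_\nu^2+\frac12\,\beta_\nu\vert P_\nu\vert^2\leq c^* .
\end{equation}
Then, along a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] The extremals $p_\nu$ converge to a normal extremal with speed $\ell\geq\sqrt{2c_*}$. It is $1$-periodic in the periodic case, and it joins $x_0$ to $x_1$ in the fixed-endpoints case.
\item[(ii)] We have $\vert P_\nu\vert\to+\infty$ and
\begin{equation}\label{omega}
\omega_\nu:=\sqrt{\ell_\nu\vert P_\nu\vert}\to+\infty .
\end{equation}
The curves $\lambda_\nu=p_\nu/\vert P_\nu\vert$ converge uniformly on $[0,1]$ to an abnormal lift $\lambda$ of a horizontal curve $\gamma$, and $P_\nu/\vert P_\nu\vert\to\lambda(1)$. In the periodic case $\gamma$ is closed and $\lambda(0)=\lambda(1)$; in the fixed-endpoints case $\gamma$ joins $x_0$ to $x_1$.
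\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{level}, $\ell_\nu$ is bounded and
$$
d_\nu:=\vert y_\nu-\gamma_\nu(1)\vert=\beta_\nu\vert P_\nu\vert\leq\sqrt{2c^*\beta_\nu}\to0 .
$$
The component of a chord of $M$ which is normal to $M$ at one of its ends is quadratically small. Hence
\begin{equation}\label{chord}
\vert p_\nu(1)-P_\nu\vert\leq Cd_\nu\vert P_\nu\vert,
\end{equation}
and the same is true for $p_\nu(0)$ in the periodic case.

If $P_\nu$ is bounded along a subsequence, then $\beta_\nu\vert P_\nu\vert^2\to0$, and (i) follows from the continuous dependence of the solutions of \eqref{main} on their data. So let $\vert P_\nu\vert\to+\infty$.

\smallbreak\noindent
\underline{Claim 1:} \eqref{omega} holds.
\smallbreak\noindent
In the fixed-endpoints case with $x_0\neq x_1$ this is clear, since $\ell_\nu$ is bounded away from zero. Otherwise $y_\nu=\gamma_\nu(0)$, so that $d_\nu\leq C\ell_\nu$. Then \eqref{gron} and \eqref{chord} give $\vert p_\nu(t)-P_\nu\vert\leq C\ell_\nu\vert P_\nu\vert$ and, by \eqref{basic},
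$$
\beta_\nu\vert P_\nu\vert^2=-\int_0^1P_\nu\cdot\dot\gamma_\nu\,dt\leq-\ell_\nu^2+C\ell_\nu^2\vert P_\nu\vert .
$$
Thus $2c_*\leq C\ell_\nu^2\vert P_\nu\vert$, that is, $\omega_\nu^4\geq 2c_*\vert P_\nu\vert/C$.

\smallbreak\noindent
\underline{Claim 2:} $\lambda_\nu$ converges as stated.
\smallbreak\noindent
By \eqref{basic}, \eqref{gron} and \eqref{chord}, the curves $\lambda_\nu$ are equi-Lipschitz, and $\vert\lambda_\nu\vert$ is bounded and bounded away from zero. They solve \eqref{control} with controls $v_\nu$ such that $\vert v_\nu\vert=\ell_\nu$. Along a subsequence, $\lambda_\nu\to\lambda$ uniformly and $v_\nu\rightharpoonup v$ in $L^2$, so $\lambda$ is a nowhere vanishing solution of \eqref{control}. It annihilates $\Delta$, because $h_{Y_\alpha}(\lambda_\nu)=v_{\nu,\alpha}/\vert P_\nu\vert\to0$. The remaining assertions follow from $d_\nu\to0$ and \eqref{chord}.
\end{proof}

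\section{The penalized problem}\label{sez4}

We now construct the extremals to which Proposition \ref{approx} will be applied.

\begin{theorem}\label{thpen}
Let $c_*>0$ be small enough in the periodic case, and arbitrary in the fixed-endpoints case. Then there exist $c^*>c_*$ and $\mu\in\mathbb N$ with the following property. For every small $\beta>0$ there is a $\beta$-solution such that
\begin{equation}\label{level2}
c_*\leq\frac12\,\ell^2+\frac12\,\beta\vert P\vert^2\leq c^*
\end{equation}
and
\begin{equation}\label{index}
\ind(Q_J)\leq\mu
\end{equation}
whenever $J\subset[0,1]$ is a compact interval and $\gamma(J)$ lies in a framed chart.
\end{theorem}

What matters is that $c_*$, $c^*$ and $\mu$ do not depend on $\beta$. The proof occupies the next three subsections.

\subsection{The functional}

Let $\mathcal X=M\times L^2([0,1];\R^r)$ in the periodic case, and $\mathcal X=\{x_0\}\times L^2([0,1];\R^r)$ in the fixed-endpoints case. For $(x,v)\in\mathcal X$, let $\gamma$ solve \eqref{control} with $\gamma(0)=x$. The endpoint map $E(x,v)=\gamma(1)$ is smooth, and so is the functional
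$$
\A_\beta(x,v)=\frac12\int_0^1\vert v\vert^2\,dt+\frac1{2\beta}\,\vert E(x,v)-y\vert^2 .
$$

\begin{lemma}\label{lemps}
The functional $\A_\beta$ satisfies the Palais--Smale condition, and its Hessian at any critical point is a Fredholm operator. Each critical point determines a $\beta$-solution, for which $\A_\beta=\frac12\ell^2+\frac12\beta\vert P\vert^2$.
\end{lemma}

\begin{proof}
Given $(x,v)$, define $P$ as in \eqref{bc}, and let $p$ solve the second equation in \eqref{control} with $p(1)=\pi_{\gamma(1)}P$. This is the adjoint of the linearization of the first equation. Therefore
$$
\nabla_v\A_\beta=v-\big(h_{Y_\alpha}(p)\big)_\alpha
$$
and, in the periodic case, $\nabla_x\A_\beta=\pi_xP-p(0)$. This proves the last assertion. The map $(x,v)\mapsto(h_{Y_\alpha}(p))_\alpha$ sends bounded sets to bounded sets of $H^1$. As a map into $L^2$ it is thus compact, and so is its differential. Since $v$ is bounded on the sublevels of $\A_\beta$, the first two assertions follow.
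\end{proof}

\subsection{A min-max argument}

We rely on the following standard form of the homological min-max principle, see \cite{MP,Vit}. It is proved by a $\mathcal C^2$-small perturbation to a Morse function, since attaching cells of dimension larger than $m$ creates no homology in degree $m$.

\begin{lemma}\label{lemmorse}
Let $f$ be a smooth function on a complete Hilbert manifold, satisfying the Palais--Smale condition and having Fredholm Hessians at its critical points. Suppose that an $m$-cycle in $\{f<c^*\}$ is not homologous, in this set, to any cycle in $\{f<c_*\}$. Then $f$ has a critical point with value in $[c_*,c^*]$ and Morse index at most $m$.
\end{lemma}

To produce the cycle, we need to connect nearby points by horizontal paths in a continuous way. Much stronger statements are known \cite{BL,Ge,LM}, but the one below is enough for us.

\begin{lemma}\label{lemconnect}
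For every $\delta>0$ there exist $\delta'\in(0,\delta)$ and controls $\sigma(x,x')\in L^2$, depending continuously on $x,x'\in M$ with $\vert x-x'\vert\leq\delta'$, such that $\sigma(x,x')$ steers $x$ to $x'$ along a path staying within distance $\delta$ from $x$.
\end{lemma}

\begin{proof}
By the proof of the Chow--Rashevskii theorem \cite[Chapter 3]{ABB}, for each $x$ there are arbitrarily small controls $v$ such that $D_vE(x,v)$ is onto. We follow such a control and then retrace it. The resulting control brings every point of $M$ back to itself, moves it by less than $\delta/2$ on the way, and is regular for all initial points near $x$. Concatenating finitely many of these, we obtain a control $v_0$ such that, for every $x\in M$, $E(x,v_0)=x$, the path stays within $\delta/2$ from $x$, and $L_x=D_vE(x,v_0)$ is onto. As $L_xL_x^*$ is invertible, the map
$$
TM\ni(x,\zeta)\mapsto\big(x,E(x,v_0+L_x^*\zeta)\big)\in M\times M
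$$
is a diffeomorphism from a neighbourhood of the zero section onto a neighbourhood of the diagonal. Its inverse provides $\sigma$.
\end{proof}

Let $\Omega$ be the space of continuous loops in $M$ in the periodic case, and the space of continuous paths from $x_0$ to $x_1$ in the fixed-endpoints case. Fix $\rho>0$ such that the nearest point projection onto $M$ is smooth, with bounded differential, on the $\rho$-neighbourhood of $M$. By projecting segments, two elements of $\Omega$ at uniform distance less than $\rho$ are canonically homotopic.

On the set $\{\vert E(x,v)-y\vert<\rho\}\subset\mathcal X$ we define a continuous map $\Phi$ into $\Omega$: the curve $c=\Phi(x,v)$ is $\gamma$, followed by the projection of the segment from $\gamma(1)$ to $y$. There is a constant $C_0$ such that, for all $\beta\leq1$,
\begin{equation}\label{enphi}
\int_0^1\vert\dot c\vert^2\,dt\leq C_0\,\A_\beta(x,v).
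\end{equation}
Let $\Omega_*\subset\Omega$ consist of the $H^1$ curves with $\int_0^1\vert\dot c\vert^2<C_0c_*$. We claim that there is a class $\chi\in H_m(\Omega)$, for some $m\geq0$, which does not come from $H_m(\Omega_*)$.

In the periodic case we use integer coefficients and take $c_*\leq\rho^2/C_0$. Then $\Omega_*$ can be deformed in $\Omega$ into the set $M$ of constant loops. This set is a retract of $\Omega$, and $H_m(\Omega,M)\neq0$ if $\pi_{m+1}(M)$ is the first non-trivial homotopy group of $M$, by the Hurewicz theorem. This is the class used in \cite{LF}.

In the fixed-endpoints case we use coefficients in $\mathbb Z_2$. By approximation with broken geodesics \cite[\S16]{Mil}, the image of $H_*(\Omega_*)$ in $H_*(\Omega)$ is finite dimensional. On the other hand, $H_*(\Omega)$ is infinite dimensional. This is clear if $\pi_1(M)$ is infinite, and otherwise it is Serre's theorem \cite{Ser} applied to the universal cover. The claim is proved.

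Let $z$ be a singular cycle representing $\chi$, and let $\mathcal K\subset\Omega$ be its compact support. We apply Lemma \ref{lemconnect} with $\delta=\rho/3$, and choose $N_0$ such that every $c\in\mathcal K$ oscillates by at most $\delta'$ on intervals of length $1/N_0$. Let $\Psi(c)=(c(0),v)$, where $v$ is the time-rescaled concatenation of the controls
$$
\sigma\big(c(j/N_0),c((j+1)/N_0)\big),\qquad j=0,\ldots,N_0-1 .
$$
The map $\Psi:\mathcal K\to\mathcal X$ is continuous. The path defined by $\Psi(c)$ has the same endpoints as $c$ and stays within $2\delta$ from it. Hence $\Phi\circ\Psi$ is homotopic to the inclusion of $\mathcal K$ in $\Omega$. Moreover, the penalty term vanishes on $\Psi(\mathcal K)$, so that we can fix $c^*>c_*$, independent of $\beta$, with $\A_\beta<c^*$ on $\Psi(\mathcal K)$.

If $\beta\leq1$ and $2c^*\beta\leq\rho^2$, the map $\Phi$ is defined on $\{\A_\beta<c^*\}$ and, by \eqref{enphi}, sends $\{\A_\beta<c_*\}$ into $\Omega_*$. Consequently, $\Psi_*z$ is not homologous in $\{\A_\beta<c^*\}$ to a cycle in $\{\A_\beta<c_*\}$. Lemmas \ref{lemps} and \ref{lemmorse} yield a critical point $(x,v)$ with
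\begin{equation}\label{indm}
\ind\big(d^2\A_\beta(x,v)\big)\leq m,
\end{equation}
whose $\beta$-solution $p$ satisfies \eqref{level2}.

\subsection{The Morse index estimate}\label{secindex}

It remains to deduce \eqref{index} from \eqref{indm}. Let $J=[t_0,t_1]$ be as in the statement. In the framed chart we write $Y_\alpha=\sum_i\Pi_{\alpha i}X_i$. Since $\sum_\alpha h_{Y_\alpha}^2=\sum_ih_i^2$, we have $\Pi^T\Pi=I$; also, $v=\Pi(\gamma)u$ on $J$.

For $\tilde u\in L^2(J;\R^k)$ close to $u$, let $\tilde\gamma$ solve $\dot{\tilde\gamma}=\sum_i\tilde u_iX_i(\tilde\gamma)$ with $\tilde\gamma(t_0)=\gamma(t_0)$. Let $\tilde v$ be equal to $\Pi(\tilde\gamma)\tilde u$ on $J$ and to $v$ elsewhere. Then $\tilde v$ depends smoothly on $\tilde u$, and
$$
F(\tilde u):=\A_\beta(x,\tilde v)=\frac12\int_J\vert\tilde u\vert^2\,dt+G(\tilde\gamma(t_1)),
$$
where $G$ is a smooth function with $dG(\gamma(t_1))=-p(t_1)$. As $(x,v)$ is critical, $d^2F(u)$ is a pull-back of $d^2\A_\beta(x,v)$, and its index is at most $m$.

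Now take $\tilde u=u+s\dot w$ and expand $\tilde\gamma=\gamma+s\xi+\frac12s^2\xi_2+o(s^2)$. Then $\xi$ solves \eqref{eqxi}, while
$$
\dot\xi_2=DZ\,\xi_2+2\sum_i\dot w_i\,DX_i\,\xi+D^2Z(\xi,\xi),\qquad\xi_2(t_0)=0 .
$$
Using $\dot p=-p\,DZ$ to compute $p(t_1)\cdot\xi_2(t_1)$, we find
$$
d^2F(u)[\dot w,\dot w]=Q_J(w)+D^2G(\xi(t_1),\xi(t_1)).
$$
The last term vanishes on the subspace $\{\xi(t_1)=0\}$, whose codimension is at most $n$. Hence \eqref{index} holds with $\mu=m+n$, and Theorem \ref{thpen} is proved.

\section{Proof of the main results}\label{sez5}

Let $p_\nu$ be the extremals given by Theorem \ref{thpen} for a sequence $\beta_\nu\to0^+$. If alternative (i) of Proposition \ref{approx} occurs, we have a periodic normal extremal with $H>0$, respectively a normal geodesic from $x_0$ to $x_1$ of length at least $\sqrt{2c_*}$. Throughout this section we therefore assume that \emph{alternative \textnormal{(ii)} occurs}, and we use its notation. We shall see that this is impossible, except in case (B), where it produces a closed abnormal geodesic.

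\subsection{The blow-up analysis}

Given real numbers $T_{ijl}=-T_{ilj}$, the \emph{limit problem} is the system
\begin{equation}\label{limit}
u_i'=\sum_jB_{ji}u_j,\qquad B_{ij}'=\sum_lT_{lij}u_l,\qquad s\in\R,
\end{equation}
for a unit vector $u\in\R^k$ and a skew-symmetric matrix $B$. To each solution we attach the form
\begin{equation}\label{limitq}
q(w)=\int_\R\Big(\vert w'\vert^2+w'\cdot Bw-\sum_{i,j,l}T_{ijl}\,w_iw_ju_l\Big)\,ds .
\end{equation}
We say that the solution has \emph{an end of finite index} if $q$ has finite index on $\mathcal C_c^\infty(I;\R^k)$ for some open half-line $I$.

\begin{lemma}\label{lemblow}
Let $t_\nu\to t_*$ in $[0,1]$, and fix a framed chart around $\gamma(t_*)$. Let $\kappa_\nu\geq\omega_\nu$ be such that $\omega_\nu^2/\kappa_\nu^2\to\theta$ and $B_\nu(t_\nu)/\kappa_\nu$ is bounded. Then, along a subsequence, the functions
$$
\hat u_\nu(s)=\frac1{\ell_\nu}\,u_\nu\Big(t_\nu+\frac s{\kappa_\nu}\Big),\qquad
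\hat B_\nu(s)=\frac1{\kappa_\nu}\,B_\nu\Big(t_\nu+\frac s{\kappa_\nu}\Big)
$$
converge locally uniformly on $\R$ to a solution of \eqref{limit}, with $T_{ijl}=\theta\,h_{ijl}(\lambda(t_*))$, having an end of finite index.
\end{lemma}

\begin{proof}
By \eqref{equb}, $(\hat u_\nu,\hat B_\nu)$ solves \eqref{limit} with $T_{ijl}$ replaced by
$$
T^\nu_{ijl}(s)=\frac{\omega_\nu^2}{\kappa_\nu^2}\,h_{ijl}\Big(\lambda_\nu\Big(t_\nu+\frac s{\kappa_\nu}\Big)\Big).
$$
Since $\kappa_\nu\to+\infty$ by \eqref{omega}, and the curves $\lambda_\nu$ are equi-Lipschitz on $[-1,2]$, we have $T^\nu\to T$ locally uniformly. The data at $s=0$ are bounded, so the convergence follows.

Let $I=(0,+\infty)$ if $t_*\leq1/2$, and $I=(-\infty,0)$ otherwise. For $w\in\mathcal C^\infty_c(I;\R^k)$ and large $\nu$, the function $w_\nu(t)=w(\kappa_\nu(t-t_\nu))$ is supported in an interval $J_\nu\subset[0,1]$ with $\vert J_\nu\vert\to0$. As $\ell_\nu\vert p_\nu(1)\vert\leq\kappa_\nu^2$, Lemma \ref{lemgoh} gives
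$$
\frac{Q_{J_\nu}(w_\nu)}{\kappa_\nu}
=\int_I\Big(\vert w'\vert^2+w'\cdot\hat B_\nu w-\sum_{i,j,l}T^\nu_{ijl}\,w_iw_j\hat u_{\nu,l}\Big)\,ds+O(\vert J_\nu\vert)\to q(w).
$$
On a finite dimensional space of test functions we can use a common interval $J_\nu$, and the convergence is uniform on the unit sphere. By \eqref{index}, the index of $q$ on $\mathcal C^\infty_c(I;\R^k)$ is at most $\mu$.
\end{proof}

\begin{lemma}\label{lembound}
If $J\subset[0,1]$ is a compact interval and $\gamma(J)$ lies in a framed chart, then
$$
\limsup_{\nu\to+\infty}\ \frac1{\omega_\nu}\max_J\vert B_\nu\vert<+\infty .
$$
As a consequence, $\lambda$ annihilates $\Delta^2$, and $\gamma$ is a Goh curve.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $t_\nu\to t_*$ in $J$ such that $\kappa_\nu=\vert B_\nu(t_\nu)\vert$ satisfies $\kappa_\nu/\omega_\nu\to+\infty$. Lemma \ref{lemblow} then provides a solution of \eqref{limit} with $T=0$, $\vert B(0)\vert=1$ and an end of finite index. This contradicts Proposition \ref{proptrace}(i). For the second statement, we observe that, on $J$,
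$$
\vert h_{ij}(\lambda_\nu)\vert\leq\frac{\vert B_\nu\vert}{\vert P_\nu\vert}
=O\Big(\sqrt{\ell_\nu/\vert P_\nu\vert}\Big)\to0. \qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thserre} and of Theorem \ref{thclosed} in case (A)}

If no Goh curve joins $x_0$ to $x_1$, Lemma \ref{lembound} already excludes alternative (ii) in the fixed-endpoints case.

Let $\Delta$ be medium-fat, and consider either of the two cases. Thanks to Lemma \ref{lembound}, we can apply Lemma \ref{lemblow} with $t_\nu=1/2$ and $\kappa_\nu=\omega_\nu$, and the limit matrix $B$ is bounded on $\R$. The covector $\lambda(1/2)$ is non-zero and annihilates $\Delta^2$. By \eqref{mf}, applied to $X=\sum_l e_lX_l$, for every $e\in\R^k\setminus\{0\}$ there are $i,j$ such that
$$
\sum_lT_{lij}e_l=\lambda(1/2)\cdot[X,[X_i,X_j]]\neq0 .
$$
This contradicts Proposition \ref{proptrace}(ii).

Thus alternative (i) holds in all these situations. In the periodic case this gives Theorem \ref{thclosed} under assumption (A). In the fixed-endpoints case it gives Theorem \ref{thserre}, because $c_*$ can be taken arbitrarily large. \qed

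\subsection{Proof of Theorem \ref{thclosed} in case (B)}

We are now in the periodic case, with $k=2$ and $\Delta^3=TM$. Since $\lambda(t)$ annihilates $\Delta^2$, the expression $\lambda(t)\cdot[X,[Y,Z]]$ is tensorial in the sections $X,Y,Z$ of $\Delta$. Hence
$$
\tau(t)=\sum_{i,l}h_{iil}(\lambda(t))\,X_l=-h_{212}(\lambda(t))\,X_1+h_{112}(\lambda(t))\,X_2\in\Delta_{\gamma(t)}
$$
does not depend on the frame. This vector is continuous in $t$, and it never vanishes because $\Delta^3=TM$. We set $V=-\tau/\vert\tau\vert_g$.

\smallbreak\noindent
\underline{Claim 1:} $\dot\gamma_\nu/\ell_\nu\to V$ in $L^2([0,1];\R^N)$.
\smallbreak\noindent
Suppose that $\int_0^1\vert\dot\gamma_\nu/\ell_\nu-V\vert^2\,dt\geq\epsilon>0$ along a subsequence, and fix $S>0$. For large $\nu$, we can cover $[0,1]$ with at most $2\omega_\nu/S$ subintervals of length $S/\omega_\nu$. One of them, say $[t_\nu,t_\nu+S/\omega_\nu]$, satisfies
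$$
\omega_\nu\int_{t_\nu}^{t_\nu+S/\omega_\nu}\Big\vert\frac{\dot\gamma_\nu}{\ell_\nu}-V\Big\vert^2\,dt\geq\frac{\epsilon S}2 .
$$
We may assume that $t_\nu\to t_*$. By Lemma \ref{lembound}, Lemma \ref{lemblow} applies with $\kappa_\nu=\omega_\nu$. The components of $V(t_*)$ in the frame form the vector $u_*$ of Proposition \ref{proppend}. Passing to the limit and using that proposition, we obtain
$$
\frac{\epsilon S}2\leq C\int_0^S\vert u-u_*\vert^2\,ds\leq\frac{8C}{\min_t\vert\tau(t)\vert_g^{1/2}},
$$
where $C$ only compares $g$ with the Euclidean metric. This is false for large $S$.

\smallbreak\noindent
\underline{Claim 2:} $\ell_\nu$ is bounded away from zero.
\smallbreak\noindent
If $\ell_\nu\to0$ along a subsequence, then $\lambda$ is constant by \eqref{basic}, and so is $V$. By Claim 1, $(\gamma_\nu(1)-\gamma_\nu(0))/\ell_\nu\to V$. Therefore
$$
\lambda(1)=\lim_{\nu\to+\infty}\frac{P_\nu}{\vert P_\nu\vert}=-\frac V{\vert V\vert}.
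$$
Then $\lambda(1)\cdot V\neq0$, although $\lambda(1)$ annihilates $\Delta$.

\smallbreak\noindent
\underline{Claim 3:} $\gamma$ is a smooth closed geodesic.
\smallbreak\noindent
We may assume that $\ell_\nu\to\ell>0$. In a framed chart we have $\dot\lambda_\nu=\sum_iu_{\nu,i}\,\vec h_i(\lambda_\nu)$. By Claim 1 we can pass to the limit, and we get
\begin{equation}\label{abn}
\dot\lambda=\ell\ \frac{h_{212}\,\vec h_1-h_{112}\,\vec h_2}{\sqrt{h_{112}^2+h_{212}^2}}\,(\lambda).
\end{equation}
The right-hand side is a smooth vector field near the curve $\lambda$. Since $\lambda(0)=\lambda(1)$, the $1$-periodic extension of $\lambda$ solves \eqref{abn} across the integer times as well. So $\gamma$ is a smooth closed horizontal curve of constant speed $\ell$.

We conclude with the theorem of Liu and Sussmann on regular abnormal extremals \cite{LS} (see also \cite[Chapter 12]{ABB}): \emph{for a distribution of rank two, a smooth horizontal curve of constant non-zero speed is locally length minimizing if it has an abnormal lift which at no time annihilates $\Delta^3$.} This applies to $\gamma$, as $\Delta^3=TM$. \qed

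\begin{remark}\label{remgen}
For an arbitrary $\Delta$, our arguments give either a periodic normal extremal with $H>0$ or a closed Goh curve. In general, however, the limit problem has many solutions of finite index, for instance those with $T=0$ and $B=0$. We are then unable to exclude that the Goh curve is constant, or that it fails to be locally minimizing.
\end{remark}

\section{Appendix: the limit problem}

In this last section we study the solutions of \eqref{limit} having an end of finite index. If we set $x(s)=\int_0^su$, then
\begin{equation}\label{affine}
B(s)=B(0)+T_{x(s)},\qquad\text{where }\ (T_e)_{ij}=\sum_lT_{lij}e_l .
\end{equation}
Thus $x$ is the trajectory of a charge in an affine magnetic field. We write $\vert B\vert^2=\sum_{i,j}B_{ij}^2$, and we define $\tau\in\R^k$ by $\tau_l=\sum_iT_{iil}$.

\begin{proposition}\label{proptrace}
Let $(u,B)$ be a solution of \eqref{limit} with an end of finite index.
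\begin{itemize}
\item[(i)] If $T=0$, then $B=0$.
\item[(ii)] If the map $e\mapsto T_e$ is injective, then $B$ is unbounded.
\end{itemize}
\end{proposition}

\begin{proof}
There is a half-line $I$ such that $q\geq0$ on $\mathcal C^\infty_c(I;\R^k)$. Indeed, otherwise we could find, in the end of finite index, infinitely many test functions with disjoint supports on which $q$ is negative.

Let $e_1(s),\ldots,e_k(s)$ be orthonormal solutions of $e'=-\frac12Be$; they exist since $B$ is skew-symmetric. For a scalar function $\varphi\in\mathcal C_c^\infty(I)$ we have
$$
\vert(\varphi e_a)'\vert^2+(\varphi e_a)'\cdot B(\varphi e_a)=\varphi'^2-\frac14\,\varphi^2\vert Be_a\vert^2 .
$$
Adding up the inequalities $q(\varphi e_a)\geq0$, we arrive at
\begin{equation}\label{trace}
\int_I\varphi^2\Big(\frac14\,\vert B\vert^2+\tau\cdot u\Big)\,ds\leq k\int_I\varphi'^2\,ds .
\end{equation}
By density, this holds for Lipschitz functions with compact support in $I$. Given $S\in\mathbb N$, we take $\varphi$ equal to $1$ on an interval $I_S$ of length $S$, and decreasing linearly to $0$ on the two adjacent unit intervals. The right-hand side of \eqref{trace} is then $2k$.

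In case (i), $B$ is constant and $\tau=0$. Hence $S\vert B\vert^2\leq8k$ for every $S$, so that $B=0$.

In case (ii), suppose that $\vert B\vert\leq K$. By \eqref{affine}, $x$ is bounded, and therefore
$$
\Big\vert\int_I\varphi^2\,\tau\cdot u\,ds\Big\vert=\Big\vert\int_I(\varphi^2)'\,\tau\cdot x\,ds\Big\vert\leq2\vert\tau\vert\sup\vert x\vert .
$$
So \eqref{trace} bounds $\int_{I_S}\vert B\vert^2$ independently of $S$. On the other hand, the solutions of \eqref{limit} on $[0,1]$ with $\vert B(0)\vert\leq K$ form a compact set. None of them has $B\equiv0$, because $B'=T_u\neq0$. Hence the integral of $\vert B\vert^2$ over any unit interval is at least some $\epsilon>0$. This gives $\int_{I_S}\vert B\vert^2\geq\epsilon S$, a contradiction.
\end{proof}

For $k=2$ the map $e\mapsto T_e$ is never injective, and solutions of finite index do exist. They are all asymptotic to one and the same direction.

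\begin{proposition}\label{proppend}
Let $k=2$, $\tau\neq0$ and $u_*=-\tau/\vert\tau\vert$. Every solution of \eqref{limit} with an end of finite index satisfies
$$
\int_\R\vert u-u_*\vert^2\,ds\leq\frac{8}{\vert\tau\vert^{1/2}} .
$$
\end{proposition}

\begin{proof}
Let $b=B_{12}$, $a=(T_{112},T_{212})$ and $u^\perp=(-u_2,u_1)$. Then $\tau=(-a_2,a_1)$ and $a=\vert\tau\vert\,u_*^\perp$, while \eqref{limit} reads $u'=bu^\perp$, $b'=a\cdot u$. Writing $u=\cos\vartheta\,u_*+\sin\vartheta\,u_*^\perp$, we obtain the pendulum equation
$$
\vartheta'=b,\qquad\vartheta''=\vert\tau\vert\sin\vartheta,
$$
with conserved energy $\mathcal E=\frac12b^2+\vert\tau\vert\cos\vartheta$.

Let $w=\psi u+\varphi u^\perp$, so that $w'=(\psi'-b\varphi)u+(\varphi'+b\psi)u^\perp$. We have
\begin{align*}
w'\cdot Bw&=b\varphi(\psi'-b\varphi)-b\psi(\varphi'+b\psi),\\
-\sum_{i,j,l}T_{ijl}\,w_iw_ju_l&=\varphi\,(a\cdot w)=b'\varphi\psi+\vert\tau\vert\cos\vartheta\,\varphi^2 .
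\end{align*}
Discarding the derivative $(b\varphi\psi)'$, we find
$$
q(w)=q_0(\varphi)+\int_\R(\psi'-b\varphi)^2\,ds,\qquad
q_0(\varphi)=\int_\R\Big(\varphi'^2+\big(\vert\tau\vert\cos\vartheta-b^2\big)\varphi^2\Big)\,ds .
$$
If $\varphi$ satisfies the single linear condition $\int_\R b\varphi=0$, we can solve $\psi'=b\varphi$ with $\psi$ supported in the convex hull of the support of $\varphi$. Hence $q_0$, too, has finite index on a half-line.

We claim that $\mathcal E=\vert\tau\vert$. If $\mathcal E=-\vert\tau\vert$, then $q_0(\varphi)=\int_\R(\varphi'^2-\vert\tau\vert\varphi^2)$, which has infinite index on every half-line. If $\mathcal E\neq\pm\vert\tau\vert$, the pendulum either oscillates around $\vartheta=\pi$ or rotates. In both cases $\sin\vartheta$ is periodic, has zeros and does not vanish identically. Moreover,
$$
(\sin\vartheta)''=\big(\vert\tau\vert\cos\vartheta-b^2\big)\sin\vartheta,
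$$
which is the Jacobi equation of $q_0$. Thus $q_0$ takes negative values on any open interval containing two zeros of $\sin\vartheta$, and its index is again infinite on every half-line. This proves the claim.

It follows that $b^2=2\vert\tau\vert(1-\cos\vartheta)=\vert\tau\vert\,\vert u-u_*\vert^2$. Either $u\equiv u_*$, or $\vartheta$ runs once along a separatrix. In the latter case,
$$
\int_\R\vert u-u_*\vert^2\,ds=\frac1{\vert\tau\vert}\int_0^{2\pi}2\vert\tau\vert^{1/2}\sin\frac\vartheta2\,d\vartheta=\frac8{\vert\tau\vert^{1/2}}. \qedhere
$$
\end{proof}

\end{document}
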